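\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{GUARANTEED SIGNALS FOR INDIRECT DARK MATTER SEARCHES:\\
BOUNDS VALID FOR EVERY HALO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive lower bounds on the dark matter annihilation and decay signals of a
dwarf galaxy in equilibrium, with no model for its halo or its stellar orbits.
Line-of-sight velocities alone guarantee no annihilation signal, but proper
motions do. For stars stratified on similar ellipsoids, an exact identity gives
a bound on the $J$-factor that is independent of the intrinsic axes, the
inclination and external tides. For round images with isotropic velocity
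moments, no bound using the same data can be more than 3.4\% higher. A second
bound, weaker by a factor 2.2 for a Plummer profile, assumes no symmetry of
either the stars or the halo.
\end{abstract}

\section{Introduction}

Dark Matter (DM) supplies about a quarter of the cosmic energy density, and the
particle responsible for it has not been identified. The review of
ref.~\cite{review} surveyed the candidates, among them neutralinos, gravitinos
and sterile neutrinos. It stressed that their indirect signals depend strongly
on the model adopted, and that towards the Galactic Centre the $\gamma$-ray
signal is masked by astrophysical backgrounds. Dwarf spheroidal galaxies largely
avoid these backgrounds, and now provide leading limits~\cite{legacy}. But even
for a fixed particle, their predicted flux depends on a model of the halo.

Here I remove that dependence from the lower end of the prediction, which is the
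end that matters when a candidate is to be excluded. For a galaxy at a distance
$d$ much larger than its size, the fluxes from velocity-independent annihilation
and from decay are proportional to
\begin{equation}
J_W=\frac1{d^2}\int W(\bR)\,\rho^2\,d^3x,\qquad
D_W=\frac1{d^2}\int W(\bR)\,\rho\,d^3x .
\end{equation}
The DM density is $\rho\ge0$, the line of sight is the $z$ axis, $\bR=(x,y)$,
and $0\le W\le1$ is the angular acceptance of the search. I drop the subscript
when $W=1$.

The main results are eqs.~(\ref{eq:main}) and (\ref{eq:general}).
Table~\ref{tab} shows their strength for a \emph{benchmark} galaxy: a round
Plummer image of half-light radius $a$, with negligible stellar mass and mean
velocity moments $\av{v_iv_j}=\sigma^2\delta_{ij}$. To my knowledge they are the
first lower bounds on $J$ from stellar kinematics that hold for haloes of
arbitrary profile and shape.

\begin{table}[ht]
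\centering
\begin{tabular}{llllc}
\hline
Stars & Halo & Velocities used & $C$ & Sec.\\
\hline
arbitrary & arbitrary & line of sight & no bound & \ref{sec:los}\\
any ellipsoid & arbitrary, with tides & all three & $3.53$ & \ref{sec:ell}\\
arbitrary & arbitrary, isolated & proper motions & $1.57$ & \ref{sec:gen}\\
spherical & spherical & line of sight & $3.65$ (attained) & \ref{sec:sph}\\
spherical & arbitrary, isolated & line of sight & $2.03$ & \ref{sec:sph}\\
\hline
\end{tabular}
\caption{The constant in $J\ge C\sigma^4/(G^2d^2a)$ for the benchmark. Fits of
spherical Navarro--Frenk--White (NFW) haloes to the known dwarfs correspond to
$C\simeq4.9$ within $0.5^\circ$~\cite{pace}.}
\label{tab}
\end{table}

In sec.~\ref{sec:los} I recall earlier work and show why line-of-sight data are
insufficient. Sec.~\ref{sec:ell} treats ellipsoidal stellar systems, and
sec.~\ref{sec:gen} arbitrary ones. In sec.~\ref{sec:sph} I return to dwarfs that
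lack proper motions. Sec.~\ref{sec:dm} applies the bounds to the candidates of
ref.~\cite{review}, and sec.~\ref{sec:other} discusses the remaining ways to
evade them.

\section{Line-of-sight velocities and the annihilation signal}\label{sec:los}

A $J$-factor is normally obtained by fitting a family of haloes to stellar
velocities. For spherical families there are simple analytic
estimates~\cite{simple}, and the empirical relation~\cite{pace}
\begin{equation}\label{eq:ps}
\frac{J(0.5^\circ)}{{\rm GeV^2\,cm^{-5}}}=10^{17.87}
\Big(\frac{\sigma}{5\,{\rm km/s}}\Big)^4
\Big(\frac{100\,{\rm kpc}}{d}\Big)^2\,\frac{100\,{\rm pc}}{a}.
\end{equation}
The work closest in aim to mine is ref.~\cite{ullio}. Its authors inverted the
spherical Jeans equation for families of anisotropy and dispersion profiles, and
found minimal $J$-factors for Ursa Minor two to four times below the usual ones.
Non-spherical models give further corrections, and elongation along the line of
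sight lowers $J$~\cite{shape}. Cosmological priors can weaken the limits from
the faintest dwarfs by factors of two to seven~\cite{ando}. The latest analyses
use axisymmetric distribution functions, simulation-based inference or satellite
population models~\cite{recent}. Internal proper motions have been measured in
Draco and Sculptor, but the unknown inclination remains a significant degeneracy
of the fits~\cite{hst}. Each of these results refers to a chosen class of
haloes.

I use only the virial theorem. Let $\nu(\bx)$ be the stellar density, normalised
to one, and let $\av{\cdot}$ be the average over stars in the rest frame of the
galaxy. I assume throughout that the stars form a stationary collisionless
system in a Newtonian potential $\Phi$, with $\av{v^2}$ and
$\av{|\bx||\nabla\Phi|}$ finite. For a smooth vector field $\bxi$ of compact
support, $\av{\bxi\cdot\mathbf v}$ is constant in time, so
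\begin{equation}\label{eq:virial}
\av{v_iv_j\,\partial_i\xi_j}=\av{\bxi\cdot\nabla\Phi}.
\end{equation}
A cutoff and dominated convergence extend this to linear $\bxi$, which gives the
tensor virial theorem~\cite{bt}. Relations of this type are well established as
estimators of masses and shapes~\cite{merritt,tracer}.

\emph{Line-of-sight dispersions alone imply no positive lower bound on $J$.}
To see this, take any round image of radius $R_t$ and any dispersion profile
$\sigma_z(R)\le\sigma_m$. Let the halo be a uniform ball of radius
$H\ge\sqrt2R_t$ and density $3\omega^2/4\pi G$, with $\omega=2\sigma_m/H$. Place
massless stars on the orbits
\begin{equation}
x+iy=Re^{i(\omega t+\phi_1)},\qquad
z=\frac{\sqrt2\,\sigma_z(R)}{\omega}\cos(\omega t+\phi_2),
\end{equation}
with $R$ distributed as in the image and with independent uniform phases. These
orbits stay inside the ball. The system is stationary and reproduces the data,
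yet $d^2J=12\sigma_m^4/(\pi G^2H)$, which tends to zero as $H$ grows.

Requiring an ellipsoidal stellar system does not help. Start from a spherical
one in a uniform ball of radius $R_t$, and replace each orbit by
$(x(t/q),y(t/q),qz(t/q))$ with $q>1$. This is an orbit in a ball of radius
$qR_t$, whose density is lower by $q^2$. The joint distribution of $(x,y,v_z)$
is unchanged, while $J$ falls as $q^{-1}$, and as $q^{-3}$ within a fixed
aperture at large $q$. The only observable change is that the proper motions
shrink by a factor $q$.

\section{Ellipsoidal stellar systems in arbitrary haloes}\label{sec:ell}

Suppose that $\nu$ is constant on similar ellipsoids
$m^2=\bx\cdot S^{-1}\bx$, with $S$ an unknown positive matrix. Choose $x,y$
along the axes of the image. By Cholesky factorisation, $m=|\mathbf u|$ with
\begin{equation}\label{eq:coords}
x=au_1,\qquad y=bu_2,\qquad z=\beta_1u_1+\beta_2u_2+hu_3 .
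\end{equation}
Write $\nu=\nu_0(m)/V$ with $V=abh$, and take $m\nu_0(m)$ to be bounded. I fix
the scale so that $a,b$ are the semi-axes of the half-light ellipse. The depth
$h>0$ and the tilts $\beta_1,\beta_2$ leave no trace in the image.

The image does determine the probability density $\lambda(p)$ of $p=x/a$. This
is the strip count of classical stellar dynamics~\cite{strip},
\begin{equation}\label{eq:strip}
\lambda(p)=2\pi\int_{|p|}^\infty\nu_0(m)\,m\,dm .
\end{equation}
From it I form the numbers
\begin{equation}
\Lambda_W=\frac1{2\pi}\int\frac{\lambda(|\mathbf u|)^2\,d^3u}{W(au_1,bu_2)},
\qquad
\lambda_W=\sup_{u_1,u_2}\frac{\lambda\big(\sqrt{u_1^2+u_2^2}\,\big)}{W(au_1,bu_2)},
\qquad
\Lambda_0=\int_{-\infty}^\infty\lambda^2dp ,
\end{equation}
omitting points where $\lambda=0$. For $W=1$ the first is
$\Lambda=\int_{-\infty}^\infty p^2\lambda^2dp$. The Plummer profile has
$\lambda=\frac12(1+p^2)^{-3/2}$, $\Lambda=\pi/32=0.098$ and $\Lambda_0=3\pi/32$.
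The profile matters little: exponential and Gaussian images have $\Lambda=0.105$
and $0.120$.

The velocities and the stellar mass $M_*$ enter through
\begin{equation}
A=\frac{\av{v_x^2}}{a^2}+\frac{\av{v_y^2}}{b^2},\qquad
\tau^2=\min_{g_1,g_2}\av{(v_z-g_1v_x-g_2v_y)^2},\qquad
\delta=\frac{GM_*\Lambda_0}{2ab\,\tau\sqrt A}.
\end{equation}
Thus $\tau$ is the line-of-sight dispersion left after removing any correlation
with the proper motions, and $\delta$ is small in a DM dominated galaxy.

The first main result is the following. \emph{Let the total density be
$\rho+M_*\nu$ wherever $\lambda(m)>0$, with arbitrary sources of gravity
elsewhere, and let $\delta<1$. Then for every halo, every orbit distribution and
all $h,\beta_1,\beta_2$,}
\begin{equation}\label{eq:main}
\boxed{\;J_W\ge\frac{2(1-\delta)^2}{3\sqrt3\,\pi}\,
\frac{ab\,\tau A^{3/2}}{G^2d^2\Lambda_W},\qquad
D_W\ge(1-\delta)\,\frac{ab\,\tau A^{1/2}}{G\,d^2\lambda_W}.\;}
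\end{equation}

\emph{An exact identity.} The derivation rests on a choice of $\bxi$ for which
$\nu\bxi$ is a gradient. By eq.~(\ref{eq:strip}), the function
$\chi=\lambda(m)/2\pi V$ obeys
\begin{equation}\label{eq:grad}
\nabla\chi=-\nu\,S^{-1}\bx .
\end{equation}
Its truncation $\chi_n=[\lambda(m)-\lambda(n)]_+/2\pi V$, where
$[f]_\pm=\max(\pm f,0)$, is Lipschitz with compact support. It may therefore be
used as a test function in Poisson's equation:
\[
\int_{m<n}\nu\,S^{-1}\bx\cdot\nabla\Phi\,d^3x
=-\int\nabla\chi_n\cdot\nabla\Phi\,d^3x
=4\pi G\int(\rho+M_*\nu)\,\chi_n\,d^3x .
\]
Let $n\to\infty$, using dominated convergence on the left and monotone
convergence on the right. By eq.~(\ref{eq:virial}) the left side tends to
$\av{\mathbf v\cdot S^{-1}\mathbf v}$. For the stellar term,
$\int\nu\lambda\,d^3x=-2\int_0^\infty m\lambda\lambda'\,dm=\Lambda_0/2$. Hence
\begin{equation}\label{eq:identity}
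V\av{\mathbf v\cdot S^{-1}\mathbf v}=2G\int\rho\,\lambda(m)\,d^3x+GM_*\Lambda_0 .
\end{equation}
In a quadratic potential this is the familiar fact that the three squared
orbital frequencies add up to $4\pi G$ times the density.
Eq.~(\ref{eq:identity}) extends it to any potential. The halo may be triaxial,
misaligned or clumpy, and matter outside the stellar body drops out exactly.

\emph{Elimination of the tilts.} From eq.~(\ref{eq:coords}),
\[
\av{\mathbf v\cdot S^{-1}\mathbf v}
=A+\frac1{h^2}\Big\langle\Big(v_z-\frac{\beta_1v_x}a-\frac{\beta_2v_y}b\Big)^2\Big\rangle
\ge A+\frac{\tau^2}{h^2}.
\]
Put $X=abh\,(A+\tau^2/h^2)$. Since $X\ge2ab\,\tau\sqrt A$, we have
$GM_*\Lambda_0\le\delta X$, and eq.~(\ref{eq:identity}) gives
\begin{equation}\label{eq:linear}
\int\rho\,\lambda(m)\,d^3x\ge\frac{(1-\delta)X}{2G}.
\end{equation}

\emph{Elimination of the depth.} As $\lambda$ is non-increasing on $[0,\infty)$,
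the left side of eq.~(\ref{eq:linear}) is at most $\lambda_Wd^2D_W$. This proves
the bound on $D_W$. By the Cauchy--Schwarz inequality, the square of the left
side is also at most $2\pi V\Lambda_W\,d^2J_W$, so
\begin{equation}\label{eq:depth}
J_W\ge\frac{(1-\delta)^2\,ab}{8\pi G^2d^2\Lambda_W}\;h\Big(A+\frac{\tau^2}{h^2}\Big)^2 .
\end{equation}
The inequality of the arithmetic and geometric means, applied to
$A/3,\,A/3,\,A/3,\,\tau^2/h^2$, gives
\[
h\Big(A+\frac{\tau^2}{h^2}\Big)^2\ge\frac{16}{3\sqrt3}\,\tau A^{3/2}
\]
for all $h$. This completes the proof of eq.~(\ref{eq:main}).

The last step has a simple meaning. A thin galaxy needs a high density to
confine its line-of-sight motions. A deep one must maintain, over a large
volume, the density required by its proper motions. The bound scales as the cube
of the proper motions, just as the aperture signal of the stretched models of
sec.~\ref{sec:los} does.

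\emph{How much is lost.} For the benchmark, eq.~(\ref{eq:main}) gives
\begin{equation}
C=\frac{128\sqrt2}{3\sqrt3\,\pi^2}=3.530 .
\end{equation}
Sec.~\ref{sec:sph} exhibits an equilibrium with the same data and $C=3.648$. The
ratio, $27\sqrt3/(32\sqrt2)<1.034$, is the same for every light profile.

Nor can more detailed kinematics be counted on to give much more. In the
potential $\Phi=\frac52\sigma^2\ln(1+r^2/a^2)$, the distribution function
$f\propto\exp[-(v^2/2+\Phi)/\sigma^2]$ has a Plummer density and the same
Maxwellian velocities everywhere~\cite{eaw}. Its halo has
\[
\rho=\frac{5\sigma^2}{4\pi G}\frac{r^2+3a^2}{(r^2+a^2)^2},\qquad
C=\frac{125}{32}=3.906 .
\]
For this galaxy, complete knowledge of the velocity distribution at every point
could raise the bound by less than 11\%.

\emph{Sharp apertures.} An aperture containing all the stars has
$\Lambda_W=\Lambda$. If some stars lie where $W=0$, apply Cauchy--Schwarz inside
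and outside the aperture separately. With $J_0$ the bound (\ref{eq:main}) for
$W=1$, the same steps give
\begin{equation}\label{eq:split}
\sqrt{(1-\epsilon^2)J_{\rm in}}+\epsilon\sqrt{J_{\rm out}}\ge\sqrt{J_0},
\end{equation}
where $\epsilon^2$ is the fraction of $\int\lambda^2d^3u$ lying outside. For a
Plummer image and an aperture $c$ times the half-light ellipse,
$\epsilon^2=(1+c^2)^{-3/2}$. The additional assumption
$J_{\rm out}\le J_{\rm in}$ then gives $J_{\rm in}\ge0.74J_0$ for $c=3$ and
$J_{\rm in}\ge0.88J_0$ for $c=6$.

\section{Stellar systems with no symmetry}\label{sec:gen}

I now drop all assumptions on the shape of the stellar system. Let
$\Sigma(\bR)=\int\nu\,dz$ be its image. Describe a straight line on the sky by
$\bR=p\,\mathbf n+\ell\,\mathbf e$, where $\mathbf n=(\cos\theta,\sin\theta)$
and $\mathbf e=(-\sin\theta,\cos\theta)$. Define on each line
$\mu_0=\int\Sigma\,d\ell$ and $\mu_\pm=\int[\ell]_\pm\Sigma\,d\ell$, and set
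\begin{align}
L&=\int_0^\pi d\theta\int_{-\infty}^\infty dp\,
\Big[p^2\mu_0^2+\frac2{3\sqrt3}\big(\mu_+^2+\mu_-^2\big)\Big],\label{eq:L}\\
T_*&=\frac{GM_*}2\iint\frac{\Sigma(\bR)\Sigma(\bR')}{|\bR-\bR'|}\,d^2R\,d^2R' .
\end{align}
The second main result is the following. \emph{If $\Phi$ is generated by the DM
and the stars, then for every halo and every three-dimensional stellar density
with image $\Sigma$,}
\begin{equation}\label{eq:general}
\boxed{\;J\ge\frac{\big[\av{v_x^2+v_y^2}-T_*\big]_+^2}{2\pi G^2d^2L}.\;}
\end{equation}

We may assume that $J$ is finite. Take $\bxi=(x,y,0)$ in eq.~(\ref{eq:virial}).
For a pair of stars write $r=|\bx-\bx'|$ and $s=|\bR-\bR'|\le r$. On
symmetrising, the stellar potential contributes
$\frac12GM_*\iint\nu\nu's^2/r^3\le T_*$. The DM potential therefore satisfies
\begin{equation}\label{eq:dmvir}
\av{v_x^2+v_y^2}-T_*\le\int\nu\,\bxi\cdot\nabla\Phi_{\rm DM}\,d^3x .
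\end{equation}

\emph{Reduction to pairs of stars.} Let $\bj$ equal $\nu\bxi$ where $|\bx|<n$
and $\nu<n$, and vanish elsewhere. Then
\begin{equation}\label{eq:K}
\int\bj\cdot\nabla\Phi_{\rm DM}\,d^3x=\int\rho K\,d^3x\le d\sqrt J\,\|K\|_2,\qquad
K(\bx')=G\int\frac{\bj(\bx)\cdot(\bx-\bx')}{r^3}\,d^3x .
\end{equation}
In Fourier space $\tilde K=4\pi iG\,\bk\cdot\tilde\bj/k^2$. The inverse
transform of $k_ik_j/k^4$ is
$\partial_i\partial_j(r/8\pi)=(\delta_{ij}-\hat r_i\hat r_j)/8\pi r$. Plancherel's
theorem then gives
\begin{equation}\label{eq:pair}
\|K\|_2^2=2\pi G^2\iint
\frac{\bj\cdot\bj'-(\bj\cdot\hat{\mathbf r})(\bj'\cdot\hat{\mathbf r})}{r}\,d^3x\,d^3x' ,
\end{equation}
where $\hat{\mathbf r}=(\bx-\bx')/r$.

\emph{Elimination of the depths.} Use the line on the sky that passes through
both stars, so that $\bxi=p\,\mathbf n+\ell\,\mathbf e$ and
$\bxi'=p\,\mathbf n+\ell'\mathbf e$. With $\zeta=s/r\in[0,1]$,
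\begin{equation}\label{eq:kernel}
\frac{\bxi\cdot\bxi'-(\bxi\cdot\hat{\mathbf r})(\bxi'\cdot\hat{\mathbf r})}{r}
=\frac{\zeta p^2+\zeta(1-\zeta^2)\,\ell\ell'}{s}
\le\frac1s\Big(p^2+\frac2{3\sqrt3}[\ell\ell']_+\Big).
\end{equation}
The right side is non-negative, so removing the truncation can only increase its
integral. It is also independent of $z$ and $z'$, and integrating over these
replaces $\nu\nu'$ by $\Sigma\Sigma'$.

Next use the standard change of variables
$d^2R\,d^2R'=s\,d\ell\,d\ell'\,dp\,d\theta$~\cite{santalo}, together with
$[\ell\ell']_+=[\ell]_+[\ell']_++[\ell]_-[\ell']_-$. This yields
$\|K\|_2^2\le2\pi G^2L$ for every $n$. Letting $n\to\infty$ in eq.~(\ref{eq:K})
and using eq.~(\ref{eq:dmvir}) proves eq.~(\ref{eq:general}).

For a round image, $\mu_0=\lambda(p/a)/a$ and $\mu_\pm=F(|p|)/2\pi$, where
$F(R)$ is the fraction of stars outside radius $R$. The Plummer profile has
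$F=(1+R^2/a^2)^{-1}$, so for the benchmark
\begin{equation}
L=\Big(\frac{\pi^2}{32}+\frac1{6\sqrt3}\Big)a=0.4047\,a,\qquad
C=\frac{2a}{\pi L}=1.573 .
\end{equation}
Thus no arrangement of the stars and the DM can reduce $J$ by more than a factor
$2.32$ below the spherical minimum. I do not know the best constant between
$1.573$ and $3.648$.

Unlike eq.~(\ref{eq:main}), this bound refers to the whole halo. If an external
potential is present, $\av{\bxi\cdot\nabla\Phi_{\rm ext}}$ must be subtracted
along with $T_*$.

\section{Dwarfs without proper motions}\label{sec:sph}

For most dwarfs only $\sigma^2=\av{v_z^2}$ is known, and by sec.~\ref{sec:los}
some information on the shape is then indispensable. I neglect $M_*$ in this
section.

\emph{Spherical stars and halo.} This is the setting of ref.~\cite{ullio}. At
given light profile and $\sigma$, the minimal $J$-factor can be found exactly.
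Eq.~(\ref{eq:virial}) gives $\av{v^2}=3\sigma^2$, and eq.~(\ref{eq:identity})
becomes $3\sigma^2a=2G\int\rho\lambda\,d^3x$. In $J_W$ we may replace $W$ by its
mean $\overline W(p)$ over the sphere $r=pa$. Cauchy--Schwarz then gives
\begin{equation}\label{eq:sph}
J_W\ge\frac{9\sigma^4}{8\pi G^2d^2a\,\overline\Lambda},\qquad
\overline\Lambda=2\int_0^\infty\frac{p^2\lambda(p)^2}{\overline W(p)}\,dp .
\end{equation}
When $\overline\Lambda$ is finite, equality holds for
$\rho\propto\lambda/\overline W$. The stellar equilibrium exists, since randomly
oriented circular orbits realise any spherical $\nu$ in this potential.

For a Plummer profile and $W=1$, the faintest halo is
\begin{equation}
\rho=\frac{12\sigma^2}{\pi^2Ga^2}\Big(1+\frac{r^2}{a^2}\Big)^{-3/2},\qquad
C=\frac{36}{\pi^2}=3.648 .
\end{equation}
This has the form of eq.~(\ref{eq:ps}), with $10^{17.74}$ in place of
$10^{17.87}$. The empirical NFW relation therefore lies only $0.13$ dex above
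the smallest total signal that any spherical halo can produce.

For a sharp aperture of radius $ca$, one has $\overline W=1$ for $p<c$ and
$\overline W=1-\sqrt{1-c^2/p^2}$ beyond. Elementary integration gives
\begin{equation}
16\overline\Lambda=\arctan c+\frac{3}{c^2}\arctan\frac1c+\frac{c^2+3}{c(1+c^2)}
+\frac{\pi(3+4c^2)}{2c^2(1+c^2)^{3/2}} .
\end{equation}
The exact minimum is then $0.56$, $0.80$ and $0.95$ of its $W=1$ value for
$c=2$, $3$ and $5$, with no assumption on the outer profile of the halo.

\emph{Known stellar ellipsoid, arbitrary isolated halo.} Take $\bxi=(0,0,z)$.
Eq.~(\ref{eq:grad}) gives $\nu z=-(S\nabla\chi)_z$. If $\bj$ is truncated to
$m<n$, the function $K$ of eq.~(\ref{eq:K}) has
$\tilde K=4\pi G\,k_z(S\bk)_z\,\tilde\chi_n/k^2$.

Now $\tilde\chi_n$ is a function of $\bk\cdot S\bk$ alone, so the radial and
angular integrals in $\|K\|_2^2$ separate. The radial factor equals
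$\|\chi_n\|_2^2$ evaluated at $S=1$, which is at most $\Lambda/2\pi$. Letting
$n\to\infty$,
\begin{equation}
J\ge\frac{\sigma^4}{8\pi G^2d^2\Lambda Q},\qquad
Q=\int\frac{d\Omega_{\hat\bk}}{4\pi}\,
\frac{\hat k_z^2\,(S\hat\bk)_z^2}{(\hat\bk\cdot S\hat\bk)^{3/2}} .
\end{equation}
Spherical stars have $Q=a/5$, which gives $C=20/\pi^2=2.03$. In general
$(S\hat\bk)_z^2\le S_{zz}\,\hat\bk\cdot S\hat\bk$, so $Q\le a_1^2/3a_3$ for
every orientation, where $a_1$ and $a_3$ are the longest and shortest semi-axes
of the ellipsoid $m=1$.

\section{Neutralinos, gravitinos and sterile neutrinos}\label{sec:dm}

Let $\phi_{\max}$ be an upper limit on the photon flux accepted with weight $W$,
and let $N_\gamma$ be the photon yield per event in the band observed. For a
self-conjugate particle of mass $m_{\rm DM}$ that makes up the DM,
\begin{equation}
\av{\sigma_{\rm ann}v}\le\frac{8\pi m_{\rm DM}^2\,\phi_{\max}}{N_\gamma J_W},\qquad
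\Gamma\le\frac{4\pi m_{\rm DM}\,\phi_{\max}}{N_\gamma D_W}.
\end{equation}
Inserting eq.~(\ref{eq:main}) gives limits in which no halo parameter appears.
The first applies to the $s$-wave annihilation of neutralinos, and of the WIMPs
proposed for the positron excess. The second applies to the lines from gravitino
and sterile neutrino decay~\cite{review}.

As an illustration, take Draco to have a Plummer image with $d=76$~kpc,
$a=221$~pc, $b=0.69a$ and $\tau=9.1$~km/s~\cite{draco}. Let both sky
dispersions equal $\eta\tau$. Then
\begin{equation}
J\ge6\times10^{18}\,(1-\delta)^2\eta^3\ {\rm GeV^2\,cm^{-5}},\qquad
D\ge2\times10^{17}\,(1-\delta)\,\eta\ {\rm GeV\,cm^{-2}},
\end{equation}
with $\delta<0.03/\eta$ for $M_*<10^6M_\odot$. For $\eta$ near one, the first
number is close to the value $10^{18.8}$ that the Fermi-LAT analysis of
ref.~\cite{albert} adopts within $0.5^\circ$. That aperture corresponds to
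$c\simeq3$ in eq.~(\ref{eq:split}). I leave $\eta$ explicit because the present
proper motions cover only part of the galaxy~\cite{hst}.

Consider the non-thermal Wino discussed in ref.~\cite{review}, with
$\av{\sigma_{\rm ann}v}\simeq3\times10^{-24}\,{\rm cm^3\,s^{-1}}$ and mass
140--200~GeV. Its total flux from this galaxy would be at least
$1.8\times10^{-11}(1-\delta)^2\eta^3N_\gamma\ {\rm cm^{-2}\,s^{-1}}$. Light Winos
are already known to conflict with $\gamma$-ray limits computed for standard
haloes~\cite{wino}. The new point is that no core, triaxiality or orientation
can push their flux below this value.

The bound on $D$, by contrast, is about an order of magnitude below fitted
values. This cannot be avoided with these data. For the benchmark it reads
$d^2D\ge2\sqrt2\,\sigma^2a/G$, while a central point mass $3\sigma^2a/G$ already
supplies the required dispersion, as is known from spherical virial
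arguments~\cite{merritt}.

\section{Other possibilities for hiding the signal}\label{sec:other}

\emph{Departures from equilibrium} are the most important. If the stars are
ellipsoidal at a given instant but not stationary, the left side of
eq.~(\ref{eq:identity}) acquires the term
$-V\,d\av{\bx\cdot S^{-1}\mathbf v}/dt$, with $S$ held fixed. If this removes at
most a fraction $\kappa<1-\delta$ of that side, eq.~(\ref{eq:main}) holds with
$\delta+\kappa$ in place of $\delta$. The bounds say nothing about a galaxy that
is being disrupted.

\emph{Mass that does not annihilate or decay}, such as a central black hole, is
easily included. A mass $M'$, however distributed, adds at most $2M'\lambda(0)$
to $M_*\Lambda_0$ in the definition of $\delta$.

\emph{Errors in the kinematics} must still be propagated, since the inequalities
relate the true moments. Binaries and foreground stars can inflate the measured
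ones. Incomplete data can be used safely, because $A$ and $\tau$ never decrease
when a positive semi-definite matrix is added to $\av{v_iv_j}$. Omitting
streaming motions, or assigning zero velocity to stars outside the surveyed
field, therefore only weakens the bounds.

I have not reanalysed any photon or stellar catalogue. To turn
eq.~(\ref{eq:main}) into exclusion curves, the measurement needed is the
galaxy-averaged proper-motion dispersion of the nearest dwarfs.

\end{document}
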